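\documentclass[12pt,fleqn]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\con}{\mathfrak c}
\newcommand{\eps}{\varepsilon}
\newcommand{\alg}{\mathfrak A}
\newcommand{\algb}{\mathfrak B}
\newcommand{\algc}{\mathfrak C}
\newcommand{\ma}{\mathfrak M}
\newcommand{\PP}{\mathcal P}
\newcommand{\JJ}{\mathcal J}
\newcommand{\fin}{\mathit{fin}}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\uhr}{{\upharpoonright}}
\newcommand{\ult}{\operatorname{ULT}}
\newcommand{\RO}{\operatorname{RO}}
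\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dom}{\operatorname{dom}}

\begin{document}

\title[Growths of $\omega$ and measure algebras]{On growths of $\omega$ and dense subalgebras of measure algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove in $\mathsf{ZFC}$ that the Lebesgue measure algebra has a dense subalgebra which embeds into $\PP(\omega)/\fin$, with the measure carried to the asymptotic density. Thus its Stone space is co-absolute with a growth of $\omega$. The same holds for the measure algebra of type $\omega_1$. We also show that $K\times 2^\con$ is co-absolute with a growth of $\omega$ for every compact space $K$ of weight at most $\con$ supporting a measure.
\end{abstract}

\maketitle

\section{Introduction}\label{introduction}

By a \emph{growth of $\omega$} we mean the remainder $\gamma\omega\sm\omega$ of a compactification of the discrete space $\omega$, or a space homeomorphic to one. A compact space \emph{supports a measure} if some Radon probability measure on it is positive on all nonempty open sets. Separable compact spaces have both properties. The standard nonseparable space supporting a measure is the Stone space of the Lebesgue measure algebra. It is a growth of $\omega$ under $\mathsf{CH}$, by Parovi\v{c}enko's theorem, but Dow and Hart \cite{DH} proved that it is not one under the Open Coloring Axiom.

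Drygier and Plebanek \cite{DP} obtained a nonseparable growth supporting a measure from $\mathfrak b=\con$, and asked for an example in $\mathsf{ZFC}$. Borodulin-Nadzieja and \.Zuchowski \cite{BZ} gave three. In the first of them the measure comes from the asymptotic density, the second is a variant of the slalom space of Todor\v{c}evi\'c \cite{To00}, and the third is Bell's space from \cite{Bell}. The slalom example was also obtained by Borodulin-Nadzieja and Inamdar \cite{BI}, who arranged in addition that the natural copy of $c_0$ is complemented in $C(\gamma\omega)$.

Each of these results places some part of a measure algebra, not $\sigma$-centered, inside $\PP(\omega)/\fin$. We ask whether that part can be \emph{dense}. Recall that two compact spaces are \emph{co-absolute} if their algebras of regular open sets are isomorphic.

\begin{problem}\label{problem}
Is every compact space of weight at most $\con$ which supports a measure co-absolute with a growth of $\omega$? In particular, is this true of the Stone space of the Lebesgue measure algebra?
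\end{problem}

Our main result answers the second question in $\mathsf{ZFC}$. We write $\ma_\kappa$ for the measure algebra of $2^\kappa$, so that $\ma_\omega$ is the Lebesgue measure algebra. A measure is \emph{normal} if it vanishes on nowhere dense sets.

\begin{theorem}\label{main}
Let $\kappa=\omega$ or $\kappa=\omega_1$. There is a compactification $\gamma\omega$ whose remainder $K$ is co-absolute with the Stone space of $\ma_\kappa$. Moreover, the averages $\frac1n\sum_{i<n}\delta_i$ converge weak$^*$ on $\gamma\omega$ to a normal measure of Maharam type $\kappa$ whose support is $K$.
\end{theorem}

In this space every separable subspace is nowhere dense and null, so the theorem contains the main result of \cite{BZ}, together with its statement about density. In the language of forcing, a subalgebra of $\PP(\omega)/\fin$ is equivalent to random forcing. By the theorem of Dow and Hart, ``co-absolute'' cannot be improved to ``homeomorphic'' in $\mathsf{ZFC}$. Nor can $\omega_1$ be replaced by $\omega_2$ without a further hypothesis, since it may happen that $\omega_2>\con$.

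Our second result, also in $\mathsf{ZFC}$, answers the first question up to a Cantor cube factor.

\begin{theorem}\label{product}
Let $\omega\le\kappa\le\con$, and let $K$ be a compact space of $\pi$-weight at most $\kappa$ which supports a measure. Then $K\times2^\kappa$ is co-absolute with a growth of $\omega$ supporting a measure.
\end{theorem}

This determines how far from separable such a growth can be.

\begin{corollary}\label{densities}
The density characters of infinite growths of $\omega$ supporting measures are exactly the density characters of infinite compact spaces of weight at most $\con$ supporting measures. The largest of them is that of the Stone space of $\ma_\con$.
\end{corollary}

We do not know whether the factor $2^\kappa$ can always be removed in $\mathsf{ZFC}$, so the first question of Problem \ref{problem} is not completely settled here. See Section \ref{section:larger} for the case of larger measure algebras.

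Theorem \ref{main} is proved in Section \ref{section:summable}. The generators of our algebra are closed sets indexed by summable sets, and unions of indices correspond to intersections of generators. This pattern is borrowed from the slalom algebras of \cite{To00,BI,BZ}. The use of independent events to recover a summable set from an open set goes back to Bartoszy\'nski \cite{Ba}. The new point is a closure operation on the indices, controlled by Bessel's inequality, which keeps the relations between generators simple although the generators are dense.

Theorem \ref{product} is proved in Section \ref{section:free}. There we identify nearby coordinates of $2^\con$, as Dow and Stepr\=ans \cite{DS} did to prove that $\ma_\con$ is $\sigma$-$n$-linked, and estimate the effect by the box inequality familiar from \cite{Er}.

\section{Preliminaries}\label{preliminaries}

Measures on Boolean algebras are finitely additive probabilities, and an algebra \emph{supports} a measure if the measure is positive on its nonzero elements. A set of nonzero elements is \emph{dense} if every nonzero element lies above one of them; a subalgebra is dense if its nonzero elements are. If $\alg$ is a dense subalgebra of $\algb$, then the Stone spaces $\ult(\alg)$ and $\ult(\algb)$ are co-absolute. Co-absolute compact spaces have the same density character.

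An embedding $\Psi\colon\alg\to\PP(\omega)/\fin$ determines a compactification of $\omega$ with remainder $\ult(\alg)$, namely the Stone space of the algebra of sets whose classes lie in $\Psi[\alg]$. We write $d(Y)=\lim_n|Y\cap n|/n$ for the asymptotic density, also for classes modulo finite sets. The usual measure on $\ma_\kappa$ is denoted by $\lambda$, and $\lambda(A\mid B)=\lambda(A\cap B)/\lambda(B)$. By $\algb\otimes\Fr(\kappa)$ we denote the free product of $\algb$ and the free algebra on $\kappa$ generators.

We will prove the following Boolean statements.

\begin{theorem}\label{main-bool}
For $\kappa=\omega$ and $\kappa=\omega_1$ there are a dense subalgebra $\alg$ of $\ma_\kappa$ and an embedding $\Psi\colon\alg\to\PP(\omega)/\fin$ such that $d(\Psi(A))=\lambda(A)$ for all $A\in\alg$.
\end{theorem}

\begin{theorem}\label{product-bool}
If $\omega\le\kappa\le\con$ and $\algb$ is a Boolean algebra of size at most $\kappa$ supporting a measure, then $\algb\otimes\Fr(\kappa)$ has a dense subalgebra which embeds into $\PP(\omega)/\fin$.
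\end{theorem}

To deduce Theorem \ref{main}, take the compactification determined by $\Psi$. The averages converge on clopen sets, hence weak$^*$, to the Radon measure on $K=\ult(\alg)$ extending $\lambda$. Its measure algebra is $\ma_\kappa$. If $U\sub K$ is open and dense, a maximal disjoint family of nonempty clopen subsets of $U$ is a maximal antichain in $\alg$, and therefore in $\ma_\kappa$. So $U$ has measure $1$, and the measure is normal. No nonzero principal ideal of $\ma_\kappa$ is $\sigma$-centered, so no nonempty open subset of $K$ is separable.

To deduce Theorem \ref{product}, let $\mu$ be a strictly positive measure on $K$. The regular open sets of measure at least $1/n$ have intersection number at least $1/n$, so the regular open algebra $\RO(K)$ supports a measure by Kelley's criterion \cite{Ke}. Choose a dense subalgebra $\algb$ of $\RO(K)$ of size at most $\kappa$. Then $\algb\otimes\Fr(\kappa)$ supports the product measure and is dense in $\RO(K\times2^\kappa)$, and Theorem \ref{product-bool} applies.

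By Maharam's theorem, every algebra of size at most $\con$ supporting a measure embeds into $\ma_\con$ (see \cite[332N]{Fr}). In particular the above $\ult(\algb)$ is a continuous image of $\ult(\ma_\con)$, so the density character of $K$ is at most that of $\ult(\ma_\con)$. Since $2^\con$ is separable, and since $\ult(\ma_\con)$ and all growths of $\omega$ have weight at most $\con$, Corollary \ref{densities} follows.

We shall use Sikorski's criterion \cite[Theorem 5.5]{Ko}: an assignment of values to a family of generators defines a homomorphism provided that, whenever a finite meet of generators and their complements is zero, so is the corresponding meet of values. ``Almost all'' means all but finitely many, and $=^*$ is equality modulo a finite set.

Finally, we record a way of passing from finite averages to asymptotic density.

\begin{lemma}\label{levels}
Let $\Omega$ be the disjoint union of nonempty finite sets $\Omega_n$, $n\in\omega$, and let $d_n(Y)=|Y\cap\Omega_n|/|\Omega_n|$. There is a finite-to-one surjection $\pi\colon\omega\to\Omega$ such that $d(\pi^{-1}[Y])=\lim_nd_n(Y)$ whenever the latter limit exists.
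\end{lemma}

\begin{proof}
For $n=0,1,\dots$ in turn, let $\pi$ run through $\Omega_n$ exactly $(n+1)|\Omega_{n+1}|$ times. For $n\ge1$, the length of a run through $\Omega_n$ is at most $1/n$ of the total length of the preceding runs, so an incomplete last run does not affect the density. The frequency of $Y$ over the complete runs is a weighted average of the numbers $d_n(Y)$, in which the weight of each fixed $n$ tends to $0$.
\end{proof}

\section{Construction using summable sets}\label{section:summable}

We treat $\omega$ and $\omega_1$ at once, by means of the following notion. A reader interested in the Lebesgue measure algebra may keep in mind only the trivial system on $\omega$ described after the definition.

\begin{definition}
A \emph{window system} on an infinite cardinal $\kappa$ consists of a family $\JJ$ of at most $\kappa$ countable subsets of $\kappa$, such that every countable subset of $\kappa$ is contained in a member of $\JJ$, of finite sets $W_n(J)\sub J$, and of functions $h_n$ on $\kappa$ with finite range ($n\in\omega$, $J\in\JJ$), such that for $J,J'\in\JJ$:
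\begin{enumerate}[(W1)]
\item every finite subset of $J$ is contained in $W_n(J)$ for almost all $n$;
\item if $J'\sub J$, then $W_n(J')=W_n(J)\cap J'$ for almost all $n$;
\item $h_n$ is injective on $W_n(J)$ for every $n$.
\end{enumerate}
\end{definition}

On $\omega$ we may take $\JJ=\{\omega\}$, $W_n(\omega)=n$ and $h_n(i)=\min(i,n)$.

\begin{lemma}\label{omega1}
There is a window system on $\omega_1$.
\end{lemma}

\begin{proof}
We use Todor\v{c}evi\'c's function $\bar\rho\colon[\omega_1]^2\to\omega$ (see \cite[Section 3.2]{To07}). For $\eta<\xi<\delta<\omega_1$ it satisfies $\bar\rho(\eta,\delta)\ne\bar\rho(\xi,\delta)$ and
\[\bar\rho(\eta,\delta)\le\max\{\bar\rho(\eta,\xi),\bar\rho(\xi,\delta)\},\qquad
\bar\rho(\eta,\xi)\le\max\{\bar\rho(\eta,\delta),\bar\rho(\xi,\delta)\}.\]
Let $\JJ$ be the set of countable ordinals, and put
\[W_n(\delta)=\{\xi<\delta\colon\bar\rho(\xi,\delta)\le n\},\qquad h_n(\delta)=|W_n(\delta)|\le n+1.\]
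Condition (W1) is clear. The two inequalities show that $W_n(\xi)=W_n(\delta)\cap\xi$ whenever $\xi\in W_n(\delta)$. This gives (W2). It also shows that $h_n$ is strictly increasing on $W_n(\delta)$, which gives (W3).
\end{proof}

Fix a window system on $\kappa$. Partition $\kappa$ into sets $\Gamma_k$, $k\ge2$, of size $\kappa$. For $\alpha\in\Gamma_k$ put $k_\alpha=k$ and $\eps_\alpha=2^{-k}$. The \emph{weight} of $S\sub\kappa$ is $w(S)=\sum_{\alpha\in S}\eps_\alpha$. Let
\[X=\prod_{\alpha<\kappa}\{0,\dots,2^{k_\alpha}-1\},\]
with the product $\lambda$ of the uniform measures. This is a copy of $2^\kappa$ with its usual measure, and we identify its measure algebra with $\ma_\kappa$. For a clopen $C\sub X$, let $\supp C$ be the finite set of coordinates on which $C$ depends.

For each $k\ge2$, enumerate as $\{(E_\alpha,J_\alpha)\colon\alpha\in\Gamma_k\}$ all pairs $(E,J)$ such that $E\sub X$ is clopen, $\supp E\sub J\in\JJ$ and $\lambda(E)\le2^{-3k}/8$. Call $\alpha$ and $\beta$ \emph{twins} if $k_\alpha=k_\beta$ and $E_\alpha=E_\beta$. Define
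\begin{gather*}
R_\alpha=\{x\in X\colon x(\alpha)=0\},\qquad U_\alpha=R_\alpha\cup E_\alpha,\\
N(\alpha)=\{\beta<\kappa\colon\lambda(E_\alpha\mid R_\beta)>\eps_\alpha\}.
\end{gather*}
The sets $R_\alpha$ are independent, $\lambda(R_\alpha)=\eps_\alpha$, $\lambda(E_\alpha)\le\eps_\alpha^3/8$ and $\lambda(U_\alpha)\le2\eps_\alpha\le1/2$. If $\alpha$ and $\beta$ are twins, then $N(\alpha)=N(\beta)$.

We say that $S\sub\kappa$ is \emph{admissible} if
\begin{enumerate}[({A}1)]
\item $w(S)<\infty$;
\item $N(\alpha)\sub S$ for every $\alpha\in S$;
\item there is a finite $\JJ_0\sub\JJ$ such that every $\alpha\in S$ has a twin $\beta\in S$ with $J_\beta\in\JJ_0$.
\end{enumerate}
Admissible sets are countable, the empty set is admissible, and a finite union of admissible sets is admissible. For $S\sub\kappa$ put
\[G_S=X\sm\bigcup_{\alpha\in S}U_\alpha.\]
Let $\alg$ be the subalgebra of $\ma_\kappa$ generated by the clopen sets and the sets $G_S$ with $S$ admissible.

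\begin{theorem}\label{windows}
For every cardinal $\kappa$ with a window system, the algebra $\alg$ has the following properties:
\begin{itemize}
\item $\alg$ is dense in $\ma_\kappa$;
\item there is an embedding $\Psi\colon\alg\to\PP(\omega)/\fin$ such that $d(\Psi(A))=\lambda(A)$ for all $A\in\alg$.
\end{itemize}
\end{theorem}

Theorem \ref{main-bool} follows from this and Lemma \ref{omega1}. The rest of the section contains the proof. The first step is to show that (A2) and (A3) can be achieved at a small cost in weight.

\begin{lemma}\label{closure}
Every $S_0\sub\kappa$ of finite weight is contained in an admissible set of weight at most $4w(S_0)$.
\end{lemma}

\begin{proof}
The functions $f_\beta=(\chi_{R_\beta}-\eps_\beta)/\sqrt{\eps_\beta}$ are pairwise orthogonal in $L_2(\lambda)$ and have norm at most $1$. For $\beta\in N(\alpha)$ we have
\[\int_{E_\alpha}f_\beta\,{\rm d}\lambda=\sqrt{\eps_\beta}\,\big(\lambda(E_\alpha\mid R_\beta)-\lambda(E_\alpha)\big)\ge\sqrt{\eps_\beta}\,\eps_\alpha/2.\]
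Bessel's inequality gives $w(N(\alpha))\,\eps_\alpha^2/4\le\lambda(E_\alpha)\le\eps_\alpha^3/8$, that is,
\[w(N(\alpha))\le\eps_\alpha/2.\]
Let $S_{i+1}=\bigcup_{\alpha\in S_i}N(\alpha)$ and $S'=\bigcup_iS_i$. Then $w(S_{i+1})\le w(S_i)/2$, so $w(S')\le2w(S_0)$, and $S'$ satisfies (A2).

As $S'$ is countable, some $J\in\JJ$ contains $\supp E_\alpha$ for all $\alpha\in S'$. For each $\alpha\in S'$ choose a twin $\alpha'$ with $J_{\alpha'}=J$, and put $S=S'\cup\{\alpha'\colon\alpha\in S'\}$. Then $w(S)\le2w(S')$, condition (A3) holds with $\JJ_0=\{J\}$, and (A2) holds because $N(\alpha')=N(\alpha)$.
\end{proof}

\begin{proposition}\label{dense}
The algebra $\alg$ is dense in $\ma_\kappa$.
\end{proposition}

\begin{proof}
Every set of positive measure contains a compact set $L$ of positive measure. Take $m\ge2$ with $16\cdot2^{-m}<\lambda(L)$, and clopen sets $C_0\supseteq C_1\supseteq\dots\supseteq L$ with $\lambda(C_j\sm L)\le2^{-3(m+j)}/8$. For each $j$ there is $\alpha_j\in\Gamma_{m+j}$ such that $E_{\alpha_j}=C_j\sm C_{j+1}$. The set $\{\alpha_j\colon j\in\omega\}$ has weight $2\cdot2^{-m}$, so it is contained in an admissible $S$ with $w(S)\le8\cdot2^{-m}$. Now $C_0\cap G_S$ is contained in $\bigcap_jC_j$, which equals $L$ up to a null set, and
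\[\lambda(C_0\cap G_S)\ge\lambda(L)-2w(S)>0.\qedhere\]
\end{proof}

The purpose of (A2) is the next lemma.

\begin{lemma}\label{escape}
Let $S$ be admissible and $C$ clopen, with $\lambda(C\cap G_S)>0$. Then $\lambda(C\cap R_\beta\cap G_S)>0$ for almost all $\beta\in\kappa\sm S$.
\end{lemma}

\begin{proof}
Choose a finite $F\sub S$ with $2w(S\sm F)<\lambda(C\cap G_S)$, and let $D=C\cap G_F$. This is a clopen set containing $C\cap G_S$. Let $\beta\notin S\cup\supp D$. Then $\lambda(D\mid R_\beta)=\lambda(D)$. For $\alpha\in S$ we have $\beta\ne\alpha$ and $\beta\notin N(\alpha)$, and so $\lambda(U_\alpha\mid R_\beta)\le2\eps_\alpha$. Hence
\[\lambda(C\cap G_S\mid R_\beta)\ge\lambda(D)-2w(S\sm F)>0.\qedhere\]
\end{proof}

We now describe the countable set on which $\alg$ will be represented. Let $\Omega_n$ be the finite set of all functions $p$ with domain $h_n[\kappa]\times\{k\colon2\le k\le n\}$ such that $p(i,k)\in\{0,\dots,2^k-1\}$. Let $\Omega$ be the disjoint union of the sets $\Omega_n$, and let $d_n$ be as in Lemma \ref{levels}. Each $p\in\Omega_n$ determines a point $x_p\in X$:
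\[x_p(\alpha)=\begin{cases}p(h_n(\alpha),k_\alpha)&\text{if }k_\alpha\le n,\\1&\text{otherwise.}\end{cases}\]
For clopen $C$ put $\Phi(C)=\{p\in\Omega\colon x_p\in C\}$. Clearly $\Phi$ is a Boolean homomorphism.

The sets $V_n(J)=\{\alpha\in W_n(J)\colon k_\alpha\le n\}$ also satisfy (W1)--(W3). For $p\in\Omega_n$ and $J\in\JJ$ let
\[[p,J]=\{x\in X\colon x\uhr V_n(J)=x_p\uhr V_n(J)\}.\]

\begin{remark}\label{uniform}
By (W3), if $p$ is chosen uniformly from $\Omega_n$, then $x_p\uhr V_n(J)$ is uniformly distributed. Thus the average of $\lambda(A\mid[p,J])$ over $p\in\Omega_n$ is $\lambda(A)$, for every measurable $A$. By (W1) it also follows that, for every clopen $C$, we have $d_n(\Phi(C))=\lambda(C)$ for almost all $n$.
\end{remark}

We cannot represent $G_S$ by $\{p\colon x_p\in G_S\}$, because a set of positive measure may miss all the points $x_p$. Instead we test $E_\alpha$ against a whole cylinder. Put
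\[P_\alpha=\{p\in\Omega\colon x_p\notin R_\alpha\text{ and }\lambda(E_\alpha\mid[p,J_\alpha])\le\eps_\alpha\},\qquad P_S=\bigcap_{\alpha\in S}P_\alpha,\]
with $P_\emptyset=\Omega$.

\begin{lemma}\label{tests}
For every $\alpha<\kappa$,
\begin{enumerate}[(a)]
\item $\Omega\sm P_\alpha=^*\Phi(U_\alpha)$;
\item $d_n(\Omega\sm P_\alpha)\le2\eps_\alpha$ for every $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
For almost all $n$ we have $\supp E_\alpha\sub V_n(J_\alpha)$. For such $n$ and $p\in\Omega_n$, the number $\lambda(E_\alpha\mid[p,J_\alpha])$ is $1$ if $x_p\in E_\alpha$ and $0$ otherwise. This proves (a).

The proportion of $p\in\Omega_n$ with $x_p\in R_\alpha$ is $\eps_\alpha$ or $0$. By Remark \ref{uniform} and Markov's inequality, the proportion with $\lambda(E_\alpha\mid[p,J_\alpha])>\eps_\alpha$ is at most $\lambda(E_\alpha)/\eps_\alpha\le\eps_\alpha$. This proves (b).
\end{proof}

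\begin{lemma}\label{positive}
If $S$ is admissible, $C$ is clopen and $\Phi(C)\cap P_S$ is infinite, then $\lambda(C\cap G_S)>0$.
\end{lemma}

\begin{proof}
Let $\JJ_0$ be as in (A3), and choose a finite $F\sub S$ with $2w(S\sm F)<1$. Let $H=\supp C\cup\bigcup_{\alpha\in F}\supp U_\alpha$, and take $J\in\JJ$ containing $H\cup\bigcup\JJ_0$. For almost all $n$,
\[H\sub V_n(J)\quad\text{and}\quad V_n(J')=V_n(J)\cap J'\text{ for all }J'\in\JJ_0.\]
Each $\Omega_n$ is finite, so for some such $n$ there is $p\in\Omega_n\cap\Phi(C)\cap P_S$. Put $Q=[p,J]$ and note that $Q\sub C$.

Let $\alpha\in S$, and let $\beta\in S$ be its twin with $J_\beta\in\JJ_0$. The set $E_\alpha=E_\beta$ depends only on coordinates in $J_\beta$, and on these coordinates $Q$ and $[p,J_\beta]$ impose the same conditions. Since $p\in P_\beta$,
\[\lambda(E_\alpha\mid Q)=\lambda(E_\beta\mid[p,J_\beta])\le\eps_\alpha.\]
Since $x_p\notin R_\alpha$, the number $\lambda(R_\alpha\mid Q)$ is $0$ if $\alpha\in V_n(J)$, and it is $\eps_\alpha$ otherwise. Therefore $\lambda(U_\alpha\mid Q)\le2\eps_\alpha<1$. If $\alpha\in F$, then $\lambda(U_\alpha\mid Q)\in\{0,1\}$, so it equals $0$. Consequently
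\[\lambda(C\cap G_S\mid Q)\ge1-2w(S\sm F)>0.\qedhere\]
\end{proof}

\begin{proposition}\label{homomorphism}
There is a homomorphism $\Psi_0\colon\alg\to\PP(\Omega)/\fin$ sending every clopen $C$ to the class of $\Phi(C)$, and $G_S$ to the class of $P_S$ for every admissible $S$.
\end{proposition}

\begin{proof}
The map $\Phi$ is a homomorphism, and we have $G_{S\cup S'}=G_S\cap G_{S'}$ and $P_{S\cup S'}=P_S\cap P_{S'}$. So by Sikorski's criterion it is enough to show the following. If $C$ is clopen, $S,T_1,\dots,T_m$ are admissible ($m\ge0$), and
\[Y=\big(\Phi(C)\cap P_S\big)\sm\bigcup_{j=1}^mP_{T_j}\]
is infinite, then $(C\cap G_S)\sm\bigcup_{j=1}^mG_{T_j}$ has positive measure.

Renumber the sets so that $T_j\sm S$ is finite for $j\le l$ and infinite for $j>l$. For every $p\in Y$ and every $j$ there is $\alpha\in T_j\sm S$ with $p\notin P_\alpha$. By the pigeonhole principle there are $\alpha_j\in T_j\sm S$, for $j\le l$, such that infinitely many $p\in Y$ lie outside $\bigcup_{j\le l}P_{\alpha_j}$. Put $C'=C\cap\bigcap_{j\le l}U_{\alpha_j}$. By Lemma \ref{tests}(a) the set $\Phi(C')\cap P_S$ is infinite, so $\lambda(C'\cap G_S)>0$ by Lemma \ref{positive}.

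Now apply Lemma \ref{escape} successively for $j=l+1,\dots,m$, each time adding the new set $R_{\alpha_j}$ to the clopen part of the intersection. We obtain $\alpha_j\in T_j\sm S$ such that
\[\lambda\Big(C'\cap\bigcap_{j>l}R_{\alpha_j}\cap G_S\Big)>0.\]
For each $j\le m$ this set is contained in $U_{\alpha_j}$, and hence is disjoint from $G_{T_j}$.
\end{proof}

\begin{proposition}\label{transfer}
If $A\in\alg$ and $Y\sub\Omega$ represents $\Psi_0(A)$, then $\lim_nd_n(Y)=\lambda(A)$.
\end{proposition}

\begin{proof}
Write $A$ as a Boolean combination of clopen sets and of $G_{S_1},\dots,G_{S_m}$, with $S_i$ admissible. We may assume that $Y$ is the same combination of the corresponding sets $\Phi(C)$ and $P_{S_i}$. Given $\eta>0$, choose finite $F_i\sub S_i$ with $w(S_i\sm F_i)<\eta$. Let $A'$ and $Y'$ be the sets obtained by replacing each $S_i$ with $F_i$.

The set $A'$ is clopen and $\lambda(A\bigtriangleup A')\le2m\eta$. By Lemma \ref{tests} we have $Y'=^*\Phi(A')$, and $d_n(Y\bigtriangleup Y')\le2m\eta$ for every $n$. By Remark \ref{uniform} it follows that $|d_n(Y)-\lambda(A)|\le4m\eta$ for almost all $n$.
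\end{proof}

\begin{proof}[Proof of Theorem \ref{windows}]
The first property is Proposition \ref{dense}. Let $\pi$ be given by Lemma \ref{levels}, and let $\Psi$ be the composition of $\Psi_0$ with the homomorphism induced by $Y\mapsto\pi^{-1}[Y]$. By Proposition \ref{transfer} we have $d(\Psi(A))=\lambda(A)$ for all $A\in\alg$. Nonzero elements of $\ma_\kappa$ have positive measure, so $\Psi$ is injective.
\end{proof}

\section{Construction using free generators}\label{section:free}

In this section we prove Theorem \ref{product-bool}. We first represent the relation ``has nonzero meet'' by subsets of a countable set. We then use the free generators to find a dense set in which this is almost the only relation.

The following inequality is standard (compare \cite{Er}).

\begin{lemma}\label{box}
Let $Y_0,\dots,Y_{m-1}$ be finite probability spaces, let $T\sub\prod_iY_i$ have measure $t$, and let $r\ge1$. Choose $y_{i,j}\in Y_i$ independently at random, for $i<m$ and $j<r$. Then with probability at least $t^{r^m}$ we have $(y_{i,f(i)})_{i<m}\in T$ for all functions $f\colon m\to r$.
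\end{lemma}

\begin{proof}
Replace $Y_0$ by $Y_0^r$, and $T$ by the set of all $((y_j)_{j<r},z)$ such that $(y_j,z)\in T$ for every $j<r$. By Jensen's inequality the new set has measure at least $t^r$. Repeat this for each of the other factors.
\end{proof}

\begin{proposition}\label{meets}
Let $\algc$ be a Boolean algebra of size at most $\con$ supporting a measure. There are a countable set $\Lambda$ and a map $\psi\colon\algc\to\PP(\Lambda)$ such that for all $r\ge1$ and $a_0,\dots,a_{r-1}\in\algc$,
\[\bigwedge_{i<r}a_i\ne0\iff\bigcap_{i<r}\psi(a_i)\text{ is infinite.}\]
\end{proposition}

\begin{proof}
As noted in Section \ref{preliminaries}, we may assume that $\algc$ is the measure algebra of $2^I$, where $I=\{0,1\}^\omega$. Let $I_n=\{0,1\}^n$, let $g_n\colon I\to I_n$ be the restriction map, and let $\mu_n$ be the uniform measure on $2^{I_n}$. If a clopen set $C\sub2^I$ depends on a set of coordinates on which $g_n$ is injective, then
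\begin{equation}\label{collapse}
\mu_n\big(\{y\colon y\circ g_n\in C\}\big)=\lambda(C).
\end{equation}

For $a\in\algc$ choose finite sets $\emptyset=F_0(a)\sub F_1(a)\sub\dots\sub I$ and clopen sets $C_k(a)$, depending on $F_k(a)$, with $\lambda(a\bigtriangleup C_k(a))\le2^{-k}$. Let $k(a,n)$ be the largest $k\le n$ such that $g_n$ is injective on $F_k(a)$. Then $k(a,n)\to\infty$ as $n\to\infty$. Define
\begin{gather*}
a^n=\{y\in2^{I_n}\colon y\circ g_n\in C_{k(a,n)}(a)\},\qquad\Lambda=\{(n,T)\colon n\in\omega,\ T\sub2^{I_n}\},\\
\psi(a)=\{(n,T)\in\Lambda\colon T\sub a^n\text{ and }k(a,n)\,\mu_n(T)\ge1\}.
\end{gather*}

Suppose that $\eta=\lambda(\bigwedge_ia_i)>0$, and fix $k$ with $3r2^{-k}\le\eta/2$. Let $n$ be so large that $g_n$ is injective on $\bigcup_iF_k(a_i)$ and $k(a_i,n)\ge\max(k,2/\eta)$ for all $i$. Apply (\ref{collapse}) to $\bigcap_iC_k(a_i)$, which has measure at least $\eta-r2^{-k}$, and to the sets $C_k(a_i)\bigtriangleup C_{k(a_i,n)}(a_i)$, which have measure at most $2\cdot2^{-k}$. It follows that $T=\bigcap_ia_i^n$ has measure at least $\eta/2$. So $(n,T)\in\bigcap_i\psi(a_i)$, and this intersection is infinite.

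Conversely, suppose that $(n,T)\in\bigcap_i\psi(a_i)$, and put $k=\min_ik(a_i,n)$. Then $k\ge1$ and $\mu_n(T)\ge1/k$. For $i<r$ choose a right inverse $\sigma_i\colon I_n\to I$ of $g_n$ whose range contains $F_{k(a_i,n)}(a_i)$. Every $x\in2^I$ agrees with $x\circ\sigma_i\circ g_n$ on the range of $\sigma_i$, so
\begin{equation}\label{section}
x\circ\sigma_i\in T\implies x\in C_{k(a_i,n)}(a_i).
\end{equation}
For $\tau\colon r\to r$ let $Z_\tau$ be the (possibly empty) set of those $s\in I_n$ for which
\[\tau(i)=\min\{j<r\colon\sigma_j(s)=\sigma_i(s)\}\quad\text{for all }i<r.\]
These $m=r^r$ sets partition $I_n$, so $2^{I_n}=\prod_\tau2^{Z_\tau}$. Choose $y_{\tau,j}\in2^{Z_\tau}$ uniformly and independently. Note that $\sigma_i(s)=\sigma_j(s')$ holds exactly when $s=s'$ and $\tau(i)=\tau(j)$, where $s\in Z_\tau$. Hence, for a $\lambda$-random $x$, the tuple $(x\circ\sigma_i)_{i<r}$ has the same distribution as $\big((y_{\tau,\tau(i)})_\tau\big)_{i<r}$. By Lemma \ref{box} and (\ref{section}),
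\[\lambda\Big(\bigwedge_{i<r}a_i\Big)\ge k^{-r^m}-r2^{-k}.\]
If $\bigcap_i\psi(a_i)$ is infinite, we can take $n$, and thus $k$, arbitrarily large. The number $r^m$ is fixed, so the right-hand side is then positive.
\end{proof}

Let $\algb$ and $\kappa$ be as in Theorem \ref{product-bool}, and let $\algc=\algb\otimes\Fr(\kappa)$. For a finite partial function $q$ from $\kappa$ to $2$, let $[q]$ be the corresponding meet of free generators and their complements. The elements $b\wedge[q]$ with $0\ne b\in\algb$ are nonzero and form a dense set in $\algc$.

\begin{lemma}\label{generators}
There is a dense family of such elements $a_\alpha=b_\alpha\wedge[q_\alpha]$, $\alpha<\kappa$, such that
\begin{enumerate}[(a)]
\item $\alpha\in\dom q_\alpha\sub\alpha+1$ and $q_\alpha(\alpha)=1$;
\item if $\beta\in\dom q_\alpha$, then $\dom q_\beta\sub\dom q_\alpha$, and either $a_\alpha\le a_\beta$ or $a_\alpha\wedge a_\beta=0$.
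\end{enumerate}
\end{lemma}

\begin{proof}
List all pairs $(b,q)$ with $b\ne0$ as $(b'_\alpha,q'_\alpha)$, $\alpha<\kappa$, so that $\dom q'_\alpha\sub\alpha$. To do so, list every pair $\kappa$ times and replace the entries violating this condition by $(1,\emptyset)$.

At stage $\alpha$ let $F=\bigcup\{\dom q_\beta\colon\beta\in\dom q'_\alpha\}$. By the inductive hypothesis $F$ is finite, $\dom q'_\alpha\sub F\sub\alpha$, and $\dom q_\beta\sub F$ for all $\beta\in F$. Extend $q'_\alpha$ to a function $q_\alpha$ on $F\cup\{\alpha\}$ with $q_\alpha(\alpha)=1$. Choose a nonzero $b_\alpha\le b'_\alpha$ which, for each $\beta\in F$, is either below $b_\beta$ or disjoint from it. For $\beta\in F$ the function $q_\alpha$ either extends or contradicts $q_\beta$, so (b) holds. The family is dense because $a_\alpha\le b'_\alpha\wedge[q'_\alpha]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{product-bool}]
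The algebra $\algc$ has size at most $\con$ and supports a measure, so we may take $\psi$ as in Proposition \ref{meets}. If $a_\alpha\le a_\beta$, then $\beta\in\dom q_\alpha$, for otherwise we could extend $q_\alpha$ by the value $0$ at $\beta$. Thus
\[D_\alpha=\bigcap\{\psi(a_\beta)\colon a_\alpha\le a_\beta\}\]
is an intersection of finitely many sets, and it is infinite by Proposition \ref{meets}. Also, $a_\alpha\le a_\beta$ implies $D_\alpha\sub D_\beta$.

We check Sikorski's criterion for the assignment $a_\alpha\mapsto D_\alpha$. Let $F,G\sub\kappa$ be finite, and suppose that $a=\bigwedge_{\alpha\in F}a_\alpha\le\bigvee_{\beta\in G}a_\beta$. We must show that $\bigcap_{\alpha\in F}D_\alpha\sm\bigcup_{\beta\in G}D_\beta$ is finite. This is clear if $a=0$, because then $\bigcap_{\alpha\in F}\psi(a_\alpha)$ is finite. It is also clear if $a_\alpha\le a_\beta$ for some $\alpha\in F$ and $\beta\in G$.

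There are no other cases. Indeed, otherwise $a=b\wedge[q]$ with $b\ne0$ and $q=\bigcup_{\alpha\in F}q_\alpha$, and Lemma \ref{generators}(b) shows that $a\wedge a_\beta=0$ for $\beta\in G\cap\dom q$. Extending $q$ by the value $0$ on $G\sm\dom q$, we get a nonzero element below $a$ which is disjoint from $a_\beta$ for all $\beta\in G$. This is a contradiction.

So the assignment defines a homomorphism into $\PP(\Lambda)/\fin$ of the dense subalgebra generated by the elements $a_\alpha$. Every nonzero element lies above some $a_\alpha$ and every $D_\alpha$ is infinite, so this homomorphism is injective.
\end{proof}

\section{Larger measure algebras}\label{section:larger}

Theorem \ref{windows} applies to more cardinals when the bounding number $\mathfrak b$ is large.

\begin{proposition}
The conclusions of Theorems \ref{main} and \ref{main-bool} hold for every infinite $\kappa<\min(\mathfrak b,\aleph_\omega)$.
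\end{proposition}

\begin{proof}
We construct a window system on an uncountable $\kappa<\min(\mathfrak b,\aleph_\omega)$. As $\kappa<\aleph_\omega$, there is a cofinal family $\JJ$ of countable subsets of $\kappa$ with $|\JJ|=\kappa$. By a theorem of Koszmider \cite{Kos} there are finite-to-one functions $f_J\colon J\to\omega$, $J\in\JJ$, any two of which differ at only finitely many points of their common domain.

Identify $\kappa$ with a subset of $\{0,1\}^\omega$ and let $h_n(\xi)=\xi\uhr n$. Let $s_J(m)$ be the least $n$ such that $h_n$ is injective on $\{\xi\in J\colon f_J(\xi)\le m\}$, and let $g$ be a strictly increasing function eventually dominating every $s_J$. For almost all $n$ the function $h_n$ is injective on $\{\xi\in J\colon g(f_J(\xi))\le n\}$. Take this set as $W_n(J)$ for those $n$, and put $W_n(J)=\emptyset$ for the others. Conditions (W1)--(W3) follow at once.
\end{proof}

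\begin{remark}
Window systems cannot cover all $\kappa\le\con$ in $\mathsf{ZFC}$. Given one, the map $\xi\mapsto(h_n(\xi))_n$ identifies $\kappa$ with a subset of a compact metric space. By (W1)--(W3), every $J\in\JJ$ equals
\[\{\xi\colon h_n(\xi)\in h_n[W_n(J)]\text{ for infinitely many }n\},\]
so every countable subset of $\kappa$ is a relative $G_\delta$. Such sets of reals are called $\lambda$-sets, and in the Cohen model there is none of size $\omega_2$ (see \cite{Mi}). This limits only the method, and leaves the following case of Problem \ref{problem} open.
\end{remark}

\begin{problem}
Is it provable in $\mathsf{ZFC}$ that $\ma_\con$ has a dense subalgebra which embeds into $\PP(\omega)/\fin$?
\end{problem}

\begin{thebibliography}{To07}

\bibitem[Ba84]{Ba} T.~Bartoszy\'nski, \emph{Additivity of measure implies additivity of category}, Trans. Amer. Math. Soc. 281 (1984), 209--213.

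\bibitem[Be80]{Bell} M.~G.~Bell, \emph{Compact ccc non-separable spaces of small weight}, Topology Proc. 5 (1980), 11--25.

\bibitem[BI17]{BI} P.~Borodulin-Nadzieja and T.~Inamdar, \emph{Measures and slaloms}, Fund. Math. 239 (2017), 149--176; arXiv:1604.03137.

\bibitem[B\.Z16]{BZ} P.~Borodulin-Nadzieja and T.~\.Zuchowski, \emph{On non-separable growths of $\omega$ supporting measures}, arXiv:1604.03568.

\bibitem[DH00]{DH} A.~Dow and K.~P.~Hart, \emph{The measure algebra does not always embed}, Fund. Math. 163 (2000), 163--176.

\bibitem[DP15]{DP} P.~Drygier and G.~Plebanek, \emph{Nonseparable growth of the integers supporting a measure}, Topology Appl. 191 (2015), 58--64.

\bibitem[DS94]{DS} A.~Dow and J.~Stepr\=ans, \emph{The $\sigma$-linkedness of the measure algebra}, Canad. Math. Bull. 37 (1994), 42--45.

\bibitem[Er64]{Er} P.~Erd\H{o}s, \emph{On extremal problems of graphs and generalized graphs}, Israel J. Math. 2 (1964), 183--190.

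\bibitem[Fr02]{Fr} D.~H.~Fremlin, \emph{Measure Theory, Vol.~3: Measure Algebras}, Torres Fremlin, 2002.

\bibitem[Ke59]{Ke} J.~L.~Kelley, \emph{Measures on Boolean algebras}, Pacific J. Math. 9 (1959), 1165--1177.

\bibitem[Ko89]{Ko} S.~Koppelberg, \emph{Handbook of Boolean Algebras, Vol.~1}, North-Holland, 1989.

\bibitem[Ko93]{Kos} P.~Koszmider, \emph{On coherent families of finite-to-one functions}, J. Symbolic Logic 58 (1993), 128--138.

\bibitem[Mi93]{Mi} A.~W.~Miller, \emph{Special sets of reals}, in: Set Theory of the Reals, Israel Math. Conf. Proc. 6 (1993), 415--431.

\bibitem[To00]{To00} S.~Todor\v{c}evi\'c, \emph{Chain-condition methods in topology}, Topology Appl. 101 (2000), 45--82.

\bibitem[To07]{To07} S.~Todor\v{c}evi\'c, \emph{Walks on Ordinals and Their Characteristics}, Progress in Mathematics 263, Birkh\"auser, 2007.

\end{thebibliography}

\end{document}
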